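\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Fstar}{{\mathbb{F}_q^\times}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\allone}{{\mathbf 1}}

\begin{document}
\title[Critical groups of the Peisert graphs]{A short proof of Sin's theorem on the critical groups of the Peisert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin described the critical group of the Peisert graph on $q=p^{2t}$ vertices in terms of carries in base $p$. We give a short proof of his theorem. Locally at $p$, the Laplacian is equivalent to the Seidel matrix. Apart from one block of size $5$, the Seidel matrix splits into blocks that exchange two modules of rank $2$ and have square $qI$, and the elementary divisors of such a block can be read from two of its entries. The same argument gives a short proof of Sin's result that the adjacency matrices of the Paley and Peisert graphs on $p^2$ vertices are similar locally at every prime.
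\end{abstract}

\maketitle

\section{Introduction}
A finite connected simple graph $\Gamma$ has an adjacency matrix $A$ and a {\it Laplacian matrix} $L=D-A$, where $D$ is the diagonal matrix of vertex degrees. Viewing these as maps of free abelian groups, one obtains two invariants of $\Gamma$. The {\it Smith group} is the cokernel of $A$, and the {\it critical group} $K(\Gamma)$ is the torsion part of the cokernel of $L$. The latter is also the sandpile group of statistical physics \cite{Dhar}.

Chandler, Sin and Xiang \cite{CSX} computed both groups for the Paley graphs. They split $L$ into small blocks whose entries involve Jacobi sums, and applied Stickelberger's theorem. Sin \cite{Sin} extended the method to the Peisert graphs $P^*(q)$, $q=p^{2t}$, and Pantangi \cite{Pantangi} extended it to the van Lint--Schrijver graphs. The main theorem of \cite{Sin} gives the $p$-elementary divisors of each block. Its proof, the only one we know of, writes out the blocks, reduces them modulo $q$, and finds for each a lower bound on the valuation of the product of its nonzero elementary divisors. The bounds are then summed and compared with the matrix-tree theorem, which forces all of them to be equalities.

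The purpose of this note is to prove the same theorem (Theorem~\ref{main} below) directly, one block at a time. The matrix $S=2A+I-J$, where $J$ is the all-one matrix, satisfies
\[
2L=S(S-I),
\]
and $S-I$ is invertible locally at $p$, so we may replace $L$ by $S$. On a typical block, $S$ consists of two $2\times2$ matrices with product $qI$. The smaller elementary divisor of each is the greatest common divisor of its entries, and it determines the larger elementary divisor of the other. Thus we need no determinant estimates, reduction modulo $q$, row reduction or count of spanning trees. Besides the Smith normal form, the one result quoted in the proof is Stickelberger's theorem.

The block decomposition and the use of Jacobi sums are taken from \cite{CSX} and \cite{Sin}. In the case $t=1$, the matrices $B_d$ below and, up to a unit, our basis of the exceptional block appear in \cite[\S5]{Sin}, where they are obtained from explicit evaluations of Jacobi sums. The idea that the quadratic equation of a strongly regular graph pairs off elementary divisors is also known; see Brouwer--Ducey--Sin \cite{BDS} and Ducey et al.\ \cite[\S3]{Ducey}. What we add is the passage from $L$ to $S$ and the application of this pairing to the two halves of a block, where it determines the answer completely.

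Our argument finds each block up to similarity, and not just up to equivalence. In the last section we use this to shorten the proof of the second result of \cite{Sin}, which compares the Paley and Peisert graphs on $p^2$ vertices.

\section{Definitions and notation}
\subsection{The Peisert graphs}
Throughout, $p\equiv3\pmod4$ is a prime, $q=p^{2t}$ with $t\geq1$, and $r=\frac{q-1}{4}$. Note that $r$ is even. Fix a generator $\beta$ of $\Fstar$ and put $C_k=\beta^k\langle\beta^4\rangle$. In the {\it Peisert graph} $P^*(q)$ the vertices are the elements of $\Fq$, and the neighbors of $x$ are the elements of $x+(C_0\cup C_1)$. The graph is undirected because $-1=\beta^{2r}\in C_0$.

Let $A$ be its adjacency matrix, so that $L=2rI-A$, and put
\[
S=2A+I-J.
\]
Up to sign this is the Seidel matrix: its entries are $0$ on the diagonal, $1$ at edges and $-1$ elsewhere. It satisfies
\begin{equation}\label{conf}
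SJ=JS=0,\qquad S^2=qI-J.
\end{equation}
The first relation holds because every vertex has degree $2r$. The second expresses the known fact that $P^*(q)$ is a conference graph \cite{Peisert}; for completeness we verify it in Lemma~\ref{products}.

\subsection{Elementary divisors}
Square matrices $X$ and $Y$ over a commutative ring $R$ are {\it equivalent} over $R$ if $Y=PXQ$ with $P$ and $Q$ invertible over $R$. They are {\it similar} over $R$ if we can take $Q=P^{-1}$.

Suppose that $R$ is a discrete valuation ring with maximal ideal $pR$ and valuation $v_p$. By the theory of the Smith normal form, $X$ is equivalent to a diagonal matrix whose diagonal entries are powers of $p$ or zero. These entries are unique up to order, and we call them the {\it $p$-elementary divisors} of $X$. The least valuation of an entry of $X$ is unchanged by equivalence. If $X$ has integer entries, then its $p$-elementary divisors other than $0$ and $1$ are the orders of the cyclic factors of the $p$-torsion of its cokernel over $\Z$.

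\section{The Smith group and the $p'$-part of the critical group}\label{away}
Away from $p$, both groups are determined by (\ref{conf}). We include the argument so that the description of $K(P^*(q))$ is complete. It is not used in \S\ref{ppart}. Put $\theta=\frac{p^t-1}{2}$ and $\tau=\frac{-p^t-1}{2}$.

\begin{lemma}\label{diagonal}
Let $A$ be the adjacency matrix of any graph on $q$ vertices satisfying \eqref{conf}. Over $\Z[\frac1p]$, it is similar to the diagonal matrix with one entry $2r$, and $2r$ entries equal to each of $\theta$ and $\tau$.
\end{lemma}
\begin{proof}
As $q$ is a unit, $\Z[\frac1p]^q$ is the direct sum of $\ker J$ and the span of the all-one vector, on which $A$ acts as $2r$. On $\ker J$ we have $(2A+I)^2=qI$, that is, $(A-\theta I)(A-\tau I)=0$. Since $\theta-\tau=p^t$ is a unit, $\ker J$ is the direct sum of the two eigenmodules. They are free because $\Z[\frac1p]$ is a principal ideal domain, and their ranks are equal because $A$ has trace $0$.
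\end{proof}

\begin{theorem}[{\cite[\S3]{Sin}}]\label{pprime}
The graph $P^*(q)$ has Smith group $\Z/2r\Z\oplus(\Z/r\Z)^{2r}$, and the part of $K(P^*(q))$ of order prime to $p$ is $(\Z/r\Z)^{2r}$.
\end{theorem}
\begin{proof}
The integers $\theta$ and $\tau$ are coprime, with product $-r$. The first claim follows from Lemma~\ref{diagonal}, as $p\nmid\det A$. So does the second, as the corresponding diagonal entries for $L$ are $0$, $p^t\theta$ and $-p^t\tau$.
\end{proof}

\section{The $p$-part of the critical group}\label{ppart}
Let $\xi$ be a primitive complex $(q-1)$-st root of unity, and let $R$ be the localization of $\Z[\xi]$ at any prime ideal containing $p$. This is a discrete valuation ring with maximal ideal $pR$, and we identify $R/pR$ with $\Fq$. The Teichm\"uller character $T$ sends $x\in\Fstar$ to the power of $\xi$ that reduces to $x$.

Our matrices act on the free module $R^\Fq$ with basis $\{[x]\mid x\in\Fq\}$, which we regard as the group ring of $(\Fq,+)$, so that $[x][y]=[x+y]$. For $j$ modulo $q-1$, put
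\[
e_j=\sum_{x\neq0}T^{-j}(x)[x],\qquad\text{and let}\qquad \allone=[0]+e_0 .
\]
Since $q-1$ is a unit of $R$, the orthogonality relations show that $[0]$ and the $e_j$ form a basis. Hence $R^\Fq=M_0\oplus M_1\oplus\cdots\oplus M_{r-1}$, where
\[
M_0=\langle\allone,[0],e_r,e_{2r},e_{3r}\rangle,\qquad
M_i=\langle e_i,e_{i+r},e_{i+2r},e_{i+3r}\rangle\quad(1\leq i\leq r-1).
\]
The matrix $J$ acts as multiplication by $\allone$, and $Je_j=0$ for $j\not\equiv0$.

Let $\eta=T(\beta)^r$, a square root of $-1$. The elements $\alpha=\frac{1-\eta}2$ and $\overline\alpha=\frac{1+\eta}2$ satisfy $2\alpha\overline\alpha=1$ and $\alpha^2+\overline\alpha^2=0$. In particular they are units. Put
\[
f=\overline\alpha e_r+\alpha e_{3r}.
\]
For $x\in C_k$ the coefficient of $[x]$ in $f$ is $\overline\alpha\eta^{-k}+\alpha\eta^k$, which equals $1,1,-1,-1$ for $k=0,1,2,3$. Therefore {\it $S$ acts as multiplication by $f$}.

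\begin{definition}
For integers $i$ and $j$, the {\it Jacobi sum} $J(i,j)$ is
\[
J(i,j)=\sum_{x\neq0,1}T^{-i}(x)T^{-j}(1-x).
\]
\end{definition}
The substitution $x\mapsto x^p$ gives $J(i,j)=J(pi,pj)$. Since $pr\equiv-r\pmod{q-1}$, we get
\begin{equation}\label{frob}
J(r,r)=J(3r,3r),\qquad J(2r,r)=J(2r,3r).
\end{equation}

\begin{lemma}\label{products}
\begin{enumerate}
\item[(i)] $e_ie_j=J(i,j)e_{i+j}$ if $i+j\not\equiv0\pmod{q-1}$.
\item[(ii)] $e_re_{3r}=e_{2r}^2=f^2=q[0]-\allone$. In particular $S^2=qI-J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\neq0$, the coefficient of $[z]$ in $e_ie_j$ is
\[
\sum_{x\neq0,1}T^{-i}(zx)T^{-j}(z-zx)=J(i,j)T^{-i-j}(z).
\]
The coefficient of $[0]$ is $(-1)^j\sum_{x\ne0}T^{-i-j}(x)$. This proves (i). For $j=r$ or $2r$ it also gives $e_je_{-j}=(q-1)[0]+J(j,-j)e_0$. The coefficients of $e_j$ sum to zero, hence so do those of this product, and $J(j,-j)=-1$. Finally $e_r^2=e_{3r}^2$ by (i) and (\ref{frob}), so
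$f^2=(\overline\alpha^2+\alpha^2)e_r^2+2\alpha\overline\alpha e_re_{3r}=e_re_{3r}$.
\end{proof}

By this lemma, $S$ maps each of $M_0,\dots,M_{r-1}$ into itself.

For $j\not\equiv0\pmod{q-1}$, let $s(j)$ be the sum of the base $p$ digits of the least positive residue of $j$ modulo $q-1$, and put $\sigma(j)=s(j)/(p-1)$. We use Stickelberger's theorem \cite{Stick} in the form given in \cite[Theorem 3.4]{CSX}: {\it if none of $i$, $j$, $i+j$ is divisible by $q-1$, then $v_p(J(i,j))$ equals}
\[
c(i,j):=\sigma(i)+\sigma(j)-\sigma(i+j).
\]
This integer counts the carries in the addition of $i$ and $j$ modulo $q-1$. Multiplication by $p$ rotates the $2t$ digits and negation complements them, so $\sigma(pj)=\sigma(j)$ and $\sigma(-j)=2t-\sigma(j)$. As $pr\equiv-r$, it follows that $\sigma(r)=\sigma(2r)=\sigma(3r)=t$. Thus, for $k=1,2,3$ and $j,\,j+kr\not\equiv0$,
\begin{equation}\label{val}
v_p(J(j,kr))=c(j,kr)=t+\sigma(j)-\sigma(j+kr).
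\end{equation}

We now come to the two observations on which the proof rests.

\begin{lemma}\label{LS}
Each $M_i$, $0\leq i\leq r-1$, is invariant under $L$, and the restrictions of $L$ and $S$ to it are equivalent over $R$.
\end{lemma}
\begin{proof}
By (\ref{conf}) we have $2L=qI-J-S=S(S-I)$ and $S^3=qS$. So $S|_{M_i}$ is nilpotent modulo $p$, and $\frac12(S-I)$ is invertible on $M_i$.
\end{proof}

For an integer $d$ with $|d|\leq t$, let
\[
B_d=\begin{bmatrix}0&p^{t-d}\\p^{t+d}&0\end{bmatrix}.
\]

\begin{lemma}\label{swap}
Let $U$ and $W$ be free $R$-modules of rank $2$, and let $F$ be an endomorphism of $U\oplus W$ with $F(U)\subseteq W$, $F(W)\subseteq U$ and $F^2=p^{2t}I$. Let $t+d_1$ and $t+d_2$ be the least valuations of the matrix entries of $F\colon U\to W$ and $F\colon W\to U$, respectively. Then $F$ is similar over $R$ to $B_{d_1}\oplus B_{d_2}$.
\end{lemma}
\begin{proof}
The Smith normal form of the injective map $F\colon U\to W$ gives bases $u_1,u_2$ of $U$ and $w_1,w_2$ of $W$ with
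\[
Fu_1=p^{t+d_1}w_1,\qquad Fu_2=p^{t+k}w_2,\qquad k\geq d_1.
\]
Applying $F$ again, we get $Fw_1=p^{t-d_1}u_1$ and $Fw_2=p^{t-k}u_2$. Hence $d_2=-k$, and $u_1,w_1,w_2,u_2$ is the required basis.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{Sin}}]\label{main}
\leavevmode
\begin{enumerate}
\item On $M_0$, the Laplacian has $p$-elementary divisors $0$, $1$, $1$, $p^t$, $p^t$.
\item On $M_i$, $1\leq i\leq r-1$, it has $p$-elementary divisors $p^c$, where $c$ runs through whichever of the lists
\begin{gather*}
c(i,r),\quad c(i+r,3r),\quad c(i+2r,r),\quad c(i+3r,3r);\\
c(i,3r),\quad c(i+r,r),\quad c(i+2r,3r),\quad c(i+3r,r)
\end{gather*}
contains the least of these eight numbers. If both do, the lists agree up to order.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{LS} we may work with $S$ in place of $L$.

(1) By Lemma~\ref{products} and (\ref{frob}), $Se_{2r}=J(2r,r)(\alpha e_r+\overline\alpha e_{3r})$, and $J(2r,r)$ has valuation $t$ by (\ref{val}). Since $\overline\alpha^2-\alpha^2=\eta$ is a unit, $f$ and $w=p^{-t}Se_{2r}$ form a basis of $\langle e_r,e_{3r}\rangle$. By (\ref{conf}), $S$ acts on the resulting basis of $M_0$ by
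\begin{equation}\label{zero}
\allone\mapsto0,\qquad[0]\mapsto f,\qquad f\mapsto q[0]-\allone,\qquad e_{2r}\mapsto p^tw,\qquad w\mapsto p^te_{2r}.
\end{equation}
As $[0]$, $f$, $q[0]-\allone$, $w$, $e_{2r}$ is also a basis, (1) follows.

(2) Let $U=\langle e_i,e_{i+2r}\rangle$ and $W=\langle e_{i+r},e_{i+3r}\rangle$, and write
\begin{equation}\label{ab}
\{\sigma(i),\sigma(i+2r)\}=\{a,a'\},\qquad\{\sigma(i+r),\sigma(i+3r)\}=\{b,b'\},
\end{equation}
with $a\leq a'$ and $b\leq b'$. On $M_i$ we have $S^2=qI$ and
\[
Se_j=\overline\alpha J(j,r)e_{j+r}+\alpha J(j,3r)e_{j+3r}.
\]
So $S$ maps $U$ into $W$ and $W$ into $U$. By (\ref{val}), the coefficient of $e_{j\pm r}$ in $Se_j$ has valuation $t+\sigma(j)-\sigma(j\pm r)$. The least valuation is therefore $t+a-b'$ for $U\to W$, and $t+b-a'$ for $W\to U$. By Lemma~\ref{swap},
\begin{equation}\label{normal}
S|_{M_i}\ \text{ is similar over $R$ to }\ B_{a-b'}\oplus B_{b-a'},
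\end{equation}
and the exponents of the elementary divisors are
\begin{equation}\label{answer}
t\pm(a-b'),\qquad t\pm(b-a').
\end{equation}

It remains to recognize (\ref{answer}) as the list in the statement. By (\ref{val}), the two lists there come from the two ways of matching $a,a'$ with $b,b'$, a matched pair $x,y$ contributing $t\pm(x-y)$. So one of them is (\ref{answer}), and the other is $t\pm(a-b)$, $t\pm(a'-b')$. If $a=a'$ or $b=b'$, they agree up to order. Otherwise $a-b$ and $a'-b'$ exceed $a-b'$, while $b-a$ and $b'-a'$ exceed $b-a'$, so the least of the eight numbers occurs only in (\ref{answer}).
\end{proof}

Theorems~\ref{pprime} and \ref{main} together determine $K(P^*(q))$. The next symmetry can be read directly from part (1) and (\ref{answer}).

\begin{corollary}[{\cite[Corollary 4.6]{Sin}}]
For $0<\lambda<2t$, the $p$-elementary divisors $p^\lambda$ and $p^{2t-\lambda}$ of $L$ have equal multiplicity. The multiplicity of $1$ exceeds that of $p^{2t}$ by two.\qed
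\end{corollary}

\begin{example}
Let $q=81$, so that $t=2$ and $r=20$. The list (\ref{answer}) depends only on $i$ modulo $20$, and is unchanged when $i$ is replaced by $3i$ or $-i$. This leaves five orbits to consider.
\[
\begin{array}{c|c|c|c|c}
i&\text{orbit size}&s(i),\ s(i+40)&s(i+20),\ s(i+60)&\text{exponents}\\ \hline
1&8&1,\ 5&3,\ 5&0,4,1,3\\
2&4&2,\ 4&4,\ 6&0,4,2,2\\
4&4&2,\ 6&4,\ 4&1,3,1,3\\
5&2&3,\ 3&5,\ 5&1,3,1,3\\
10&1&2,\ 6&2,\ 6&0,4,0,4
\end{array}
\]
Including $M_0$ and the part of order prime to $3$, we recover the group found in \cite{Sin}:
\[
K(P^*(81))\cong(\Z/20\Z)^{40}\oplus(\Z/3\Z)^{20}\oplus(\Z/9\Z)^{10}\oplus(\Z/27\Z)^{20}\oplus(\Z/81\Z)^{14}.
\]
\end{example}

\section{Paley and Peisert graphs on $p^2$ vertices}
The Paley graph on $\Fq$ is defined like $P^*(q)$, with $C_0\cup C_2$ in place of $C_0\cup C_1$. Let $\tilde A$ be its adjacency matrix. Then $\tilde S=2\tilde A+I-J$ acts on $R^\Fq$ as multiplication by $e_{2r}$, so it too satisfies (\ref{conf}), by Lemma~\ref{products}.

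\begin{theorem}[{\cite[Theorem 5.1]{Sin}}]\label{similar}
If $q=p^2$, then $A$ and $\tilde A$ are similar
\begin{enumerate}
\item[(i)] over the ring of integers of some number field, and
\item[(ii)] over the localization $\Z_{(\ell)}$, for every prime $\ell$.
\end{enumerate}
\end{theorem}

By (\ref{conf}), both matrices satisfy $X^2+X-rI=rJ$, so a matrix conjugating one to the other commutes with $J$. Since Smith normal forms can be computed locally, (ii) has the following consequence.

\begin{corollary}[{\cite[Corollary 5.2]{Sin}}]
If $q=p^2$ and $x,y,z\in\Z$, then $xA+yI+zJ$ and $x\tilde A+yI+zJ$ have the same spectrum and the same Smith normal form.\qed
\end{corollary}

As in \cite{Sin}, we pass between rings by a theorem of Guralnick.

\begin{theorem}[{\cite[Theorem 7]{Guralnick}}]\label{localglobal}
Two square matrices over the ring of integers $\mathcal O$ of a number field are similar over the localization of $\mathcal O$ at every prime ideal if and only if they are similar over the ring of integers of some finite extension of that field.\qed
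\end{theorem}

The hypothesis $q=p^2$ enters only through the next lemma.

\begin{lemma}\label{twodigits}
Let $q=p^2$ and $1\leq i\leq r-1$. In the notation of \eqref{ab}, we have $a=b$ or $a'=b'$.
\end{lemma}
\begin{proof}
The numbers $a,a',b,b'$ lie strictly between $0$ and $2$, and their differences are integers by (\ref{val}). So they take at most two values. Suppose that $a\neq b$ and $a'\neq b'$, and by symmetry that $a<b$. Then $b=b'=a+1$ and $a'=a$, so $|a+a'-b-b'|=2$.

Let $\rho(j)$ be the least positive residue of $j$ modulo $q-1=4r$. If $\rho(j)$ has digits $j_0,j_1$, then $\rho(j)+\rho(pj)=(j_0+j_1)(p+1)=4r\sigma(j)$. Hence
\[
4r(a+a'-b-b')=\sum_{k=0}^3(-1)^k\rho(i+kr)+\sum_{k=0}^3(-1)^k\rho(pi-kr).
\]
In each sum the four residues are a cyclic shift of a progression $u$, $u+r$, $u+2r$, $u+3r$, so each sum is $\pm2r$. This gives $|a+a'-b-b'|\leq1$, a contradiction.
\end{proof}

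\begin{proof}[Proof of Theorem~\ref{similar}]
We first show that $S$ and $\tilde S$ are similar over $R$. By (\ref{val}), $\tilde w=p^{-t}\tilde Se_r$ is a unit multiple of $e_{3r}$. In the basis $\allone$, $[0]$, $e_{2r}$, $e_r$, $\tilde w$ of $M_0$, the matrix of $\tilde S$ is the matrix of $S$ given by (\ref{zero}).

Next let $r\nmid j$ and $d=\sigma(j)-\sigma(j+2r)$. Since $\tilde Se_j=J(j,2r)e_{j+2r}$, it follows from (\ref{val}) that $e_j$ and $p^{-t-d}\tilde Se_j$ form a basis of $\langle e_j,e_{j+2r}\rangle$, and in this basis $\tilde S$ has matrix $B_d$. Thus, for $1\leq i\leq r-1$, the restriction $\tilde S|_{M_i}$ is similar to $B_{a-a'}\oplus B_{b-b'}$. By Lemma~\ref{twodigits} these are the two blocks in (\ref{normal}).

So $S$ and $\tilde S$ are similar over $R$. As $2A=S-S^2+(q-1)I$, and likewise for $\tilde A$, the same is true of $A$ and $\tilde A$. Here $R$ is the localization of $\Z[\xi]$ at an arbitrary prime ideal containing $p$. The localization at any other prime ideal contains $\Z[\frac1p]$, over which $A$ and $\tilde A$ are similar by Lemma~\ref{diagonal}. Theorem~\ref{localglobal} with $\mathcal O=\Z[\xi]$ now gives (i). The reverse implication of that theorem, with $\mathcal O=\Z$, then gives (ii).
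\end{proof}

\begin{remark}
Starting from Theorem~\ref{similar}(ii), Nebe \cite{Nebe} has shown that for $q=p^2$ the matrices $A$ and $\tilde A$ are similar over $\Z$, which answers a question raised in \cite{Sin}.
\end{remark}

\end{document}
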